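\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\tP}{\widetilde{\mathcal P}}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\rnd}{\mathrm{rank}_{\mathrm{nd}}}
\newtheorem{mainth}{Theorem}
\newtheorem{maincor}[mainth]{Corollary}
\newtheorem{mainprob}[mainth]{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}{Note}

\title{Gamma spaces of finite corank and large non-degenerate rank are classical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
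In a polar space, the points collinear with a given point form a subspace of codimension at most $1$ in every singular subspace. We replace $1$ by an arbitrary integer $c$, the \emph{corank}, and extend the classification of polar spaces of large rank to all values of $c$. We prove that a non-degenerate gamma space with projective singular subspaces, finite corank and non-degenerate rank at least $20$ is the geometry of a vector-valued pseudoquadratic form over a division ring. No embedding is assumed. It follows that every such gamma space of finite corank, whatever its rank, is classical modulo the radical on a subspace of bounded codimension. We also extend to these geometries the theorem of Cardinali, Giuzzi and Pasini on subspaces of polar spaces. In the finite case the corank axiom can be replaced by quasirandomness of the collinearity graph. In particular, a strongly regular gamma space with $v$ points and valency at least $v^{1-\eta}$ is a classical polar space, where $\eta>0$ is an absolute constant.
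\end{abstract}

\section{The main results of this paper}\label{sec1}

Let $\Gamma=(\cP,\cL)$ be a \emph{gamma space}: two points lie on at most one line and, for every point $x$, the set $x^\perp$ of points equal to or collinear with $x$ is a subspace. Throughout the paper we include in this term the usual requirements that every line has at least three points and that all singular subspaces are projective spaces. We call $\Gamma$ \emph{non-degenerate} if $\cP^\perp=\emptyset$.

We define the \emph{corank} of $\Gamma$ as the supremum of the ranks of the singular subspaces $M$ such that $x^\perp\cap M=\emptyset$ for some point $x$. (Points have rank $1$ and lines have rank $2$.) Corank $0$ means that $\Gamma$ is singular, and corank at most $1$ is the one-or-all axiom of Buekenhout and Shult. So polar spaces are the first case in an infinite hierarchy. The points and lines common to $c$ classical polar spaces of one projective space, for instance to $c$ quadrics, form a gamma space of corank at most $c$.

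If $\Gamma$ has finite corank $c\geq 1$, its \emph{non-degenerate rank} $\rnd(\Gamma)$ is the least size of a set of points $F$ such that $F^\perp$ has corank less than $c$. We put $\rnd(\Gamma)=\infty$ if there is no such finite set. For polar spaces of finite rank this is the usual non-degenerate rank.

The forms we need are obtained from Tits's pseudoquadratic forms by letting the values lie in a $\KK$-bimodule $B$ with an involution, rather than in the division ring $\KK$ itself. We call $B$ an \emph{admissible module}; the definitions are in Subsection~\ref{forms}. A $B$-valued pseudoquadratic form $Q$ on a vector space $V$ defines a gamma space $\Gamma(Q)$ in $\PG(V)$, of corank at most $\dim B$. We call these gamma spaces \emph{classical}. When $\dim B=1$ they are the classical polar spaces. Our main result says that in large rank there are no other examples.

\begin{mainth}\label{main1}
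Let $\Gamma$ be a non-degenerate gamma space of finite corank $c\geq1$ with $\rnd(\Gamma)\geq 20$. Then $\Gamma\cong\Gamma(Q)$ for a $B$-valued pseudoquadratic form $Q$ on a vector space $V$ over a division ring, and the inclusion of $\Gamma(Q)$ in $\PG(V)$ is its absolutely universal embedding. If moreover $\rnd(\Gamma)\geq c+4$, then $\dim B=c$.
\end{mainth}

The proof is in Section~\ref{sec4}. Conversely, every non-zero admissible module of finite dimension occurs, with arbitrarily large non-degenerate rank (Proposition~\ref{examples}).

\begin{note}
For $c=1$, Theorem~\ref{main1} is the large rank case of the classification of polar spaces, due to Veldkamp \cite{Vel}, Tits \cite{Tits} and Buekenhout and Shult \cite{BS}, and extended to infinite rank in \cite{Joh,CJP}. In that case rank $4$ suffices, so our bound is not sharp. It is, however, independent of $c$. The characterizations of other gamma spaces, beginning with Cooperstein \cite{Coop} and surveyed in \cite{Shult}, mostly assume that the geometry is covered by convex polar subspaces. This fails in general for an intersection of two quadrics. We know of no earlier result of the above kind for $c\geq2$.
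\end{note}

With no hypothesis on the rank we obtain the following.

\begin{maincor}\label{main2}
Every gamma space of finite corank $c$ contains a set $F$ of at most $c(c+18)$ points such that either $F^\perp$ is singular or, modulo its radical, $F^\perp\cong\Gamma(Q)$ for a $B$-valued pseudoquadratic form $Q$ with $\dim B\leq c$.
\end{maincor}

\begin{proof}
We use induction on $c$, the case $c=0$ being trivial. If the non-degenerate rank is at least $c+19$, we take $F=\emptyset$ and apply Theorem~\ref{main1} to the star of the radical. Otherwise the perp of some set of at most $c+18$ points has smaller corank, and we apply the inductive hypothesis to it.
\end{proof}

The subspace $F^\perp$ meets every singular subspace of $\Gamma$ in codimension at most $c|F|$, a number bounded in terms of $c$ alone.

\begin{note}
Passing to $F^\perp$ is unavoidable, however large the singular subspaces are. Let $\Delta$ be a non-embeddable generalized quadrangle with $q+1$ points on each line. Having no planes, $\Delta$ carries a linear structure over $\FF_q$ in the sense of Subsection~\ref{linear}. Take the pairs formed by a vector of $\Delta$ and a singular vector of a classical polar space over $\FF_q$, with orthogonality defined componentwise. They yield a gamma space of corank at most $2$ which contains $\Delta$, hence is not embeddable.
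\end{note}

We turn to subspaces. A subspace $\cS$ of $\Gamma(Q)$ \emph{arises from} $\PG(V)$ if it is the intersection of $\Gamma(Q)$ with a projective subspace.

\begin{mainth}\label{main3}
Let $Q$ be a $B$-valued pseudoquadratic form over $\KK$ with $\dim B=c<\infty$, and let $\cS$ be a non-singular subspace of $\Gamma(Q)$. Then $\cS$ arises from $\PG(V)$ in each of the following cases:
\begin{itemize}
\item[\rm(1)] $\cS$ has corank $c$ and $\rnd(\cS)\geq 6$;
\item[\rm(2)] $\mathrm{char}(\KK)\neq2$ and $\rnd(\cS)\geq c+5$.
\end{itemize}
\end{mainth}

\begin{note}
For polar spaces of finite rank, Cardinali, Giuzzi and Pasini \cite{CGP} prove this with the optimal bound $\rnd(\cS)\geq2$. Their theorem was our starting point, and its extension is also a step in the proof of Theorem~\ref{main1}: we first realize $\Gamma$ as a spanning subspace of some $\Gamma(Q)$ and then deduce equality.

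In characteristic $2$ the condition on the corank cannot be dropped. Let $\Gamma(Q)$ be defined by a non-symmetric bilinear form $f$ over $\FF_2$ (so $c=2$), and let $W$ be a large subspace on which $f$ is alternating and non-degenerate. A quadric of $\PG(W)$ which polarizes to $f|_W$ is a subspace of $\Gamma(Q)$ that does not arise from $\PG(V)$.
\end{note}

The same method applies to line Grassmannians. A set $\cS$ of lines of $\PG(W)$ is a subspace of the line Grassmannian precisely when, for every point $x$, the lines of $\cS$ through $x$ fill a projective subspace $\cS(x)$ (which is $\{x\}$ if there are no such lines).

\begin{maincor}\label{main4}
Let $W$ be a vector space over a division ring $\KK$, and let $\cS$ be as above, with all $\cS(x)$ of codimension at most $c$. Then $W$ has a subspace $W_0$ of codimension at most $19c^2$ such that either all lines of $\PG(W_0)$ belong to $\cS$, or $\KK$ is commutative and the lines of $\cS$ in $\PG(W_0)$ form a linear section of the Pl\"ucker embedding.
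\end{maincor}

\begin{note}
Hyperplanes of Grassmannians were determined by Shult \cite{Sh92} and Hall and Shult \cite{HS}. Over finite prime fields, statements close to Corollary~\ref{main4} are known from the bilinear Bogolyubov theorem: a dense subset of $\FF_p^n\times\FF_p^n$ whose rows and columns are subspaces contains a bilinear variety of bounded codimension \cite{BL,GM,Mil}. In those results the ambient vector spaces are given, whereas in Theorem~\ref{main1} the vector space has to be constructed.
\end{note}

For finite gamma spaces no assumption on the corank is needed, provided that the collinearity graph is quasirandom. For $X,Y\subseteq\cP$, let $e(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ with $y\in x^\perp$.

\begin{mainth}\label{main5}
There is an absolute constant $C$ with the following property. Let $\Gamma$ be a non-degenerate gamma space with $v<\infty$ points and $q+1$ points on each line, and let $0<\delta\leq2/3$. Suppose that $|x^\perp|\geq\delta v/2$ for every point $x$ and that
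\begin{equation}\label{mixing}
\bigl|\,e(X,Y)-\delta|X||Y|\,\bigr|\leq\delta^Cv^2\qquad\text{for all }X,Y\subseteq\cP.
\end{equation}
Then $\Gamma\cong\Gamma(Q)$ for a $B$-valued pseudoquadratic form over $\FF_q$ with $|B|\leq4/\delta$. In particular, $\Gamma$ consists of all points and lines of a projective space over $\FF_q$ on which a family of at most $\log_q(4/\delta)$ sesquilinear and quadratic forms vanishes identically.
\end{mainth}

\begin{maincor}\label{main6}
There is an absolute constant $\eta>0$ with the following property. Let $\Gamma$ be a finite gamma space with lines of constant size, whose collinearity graph is connected, non-complete and strongly regular, with $v$ vertices and valency $k$. If $k\geq v^{1-\eta}$, then $\Gamma$ is a classical polar space.
\end{maincor}

\begin{note}
Density alone is not enough. Ruzsa and Szemer\'edi \cite{RS} construct graphs with $v^{2-o(1)}$ edges in which every edge lies in exactly one triangle, and these are gamma spaces without planes. The half-spin geometries $D_{5,5}(q)$, where $v\sim q^{10}$ and $k\sim q^7$, show that $\eta\leq3/10$.
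\end{note}

\begin{mainprob}
Can $20$ be replaced by $4$ in Theorem~{\rm\ref{main1}}, and $6$ by $2$ in Theorem~{\rm\ref{main3}}, as for polar spaces?
\end{mainprob}

\begin{mainprob}
Does Corollary~{\rm\ref{main6}} hold for every $\eta<3/10$ when $v$ is large?
\end{mainprob}

\paragraph{Organization of this paper.} Section~\ref{sec2} contains definitions and elementary facts on vector-valued forms. Theorem~\ref{main3} is proved in Section~\ref{sec3}, and Theorem~\ref{main1} and Corollary~\ref{main4} in Section~\ref{sec4}. Section~\ref{sec5} treats the finite case. The classification of polar spaces is not used.

\section{Basic notions and preliminary facts}\label{sec2}

\subsection{Notation and terminology for gamma spaces}

We write $x\perp y$ for $y\in x^\perp$ and put $F^\perp=\bigcap_{x\in F}x^\perp$. The subspace generated by $X$ is denoted by $\langle X\rangle$; it is singular if the points of $X$ are mutually collinear. A \emph{plane} is a singular subspace of rank $3$. Every subspace of $\Gamma$ is itself a gamma space, and its corank and non-degenerate rank are computed inside it.

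The \emph{radical} of $\Gamma$ is $R=\cP^\perp$. The \emph{star} of $R$ has the subspaces $\langle R,x\rangle$ with $x\notin R$ as points, and the subspaces $\langle R,\ell\rangle$ with $\ell\cap R=\emptyset$ as lines. If $\Gamma$ is not singular, the star is a non-degenerate gamma space with the same corank and non-degenerate rank as $\Gamma$. This is what we mean by $\Gamma$ \emph{modulo its radical}.

\subsection{Linear structures and embeddings}\label{linear}

All vector spaces are right vector spaces. A \emph{coordinatization} of a projective space $M$ is a vector space $V_M$ together with an isomorphism $M\cong\PG(V_M)$. We use the fundamental theorem of projective geometry in the following form.

\begin{itemize}
\item[(FT)] Let $N$ be a Desarguesian projective space of finite rank and $M$ a subspace of rank at least $3$. Every coordinatization $V_M$ extends to a coordinatization $V_N\supseteq V_M$. Between two such extensions there is a unique linear isomorphism which is the identity on $V_M$ and induces the identity on $N$.
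\end{itemize}

A \emph{linear structure} on $\Gamma$ over $\KK$ consists of a $1$-dimensional $\KK$-space $V_x$ for every point $x$, and a partial addition on their union $\tP$, in which the zeros are identified. The elements of $\tP$ are called \emph{vectors}. Two vectors are \emph{orthogonal}, written $x\perp y$, if one of them is zero or their points are equal or collinear. We require that $x+y$ is defined whenever $x\perp y$ and that, for every singular subspace $M$, the set $\tM=\bigcup_{x\in M}V_x$ is a $\KK$-space coordinatizing $M$. The gamma property then reads:
\begin{equation}\label{gamma}
\text{if } x\perp x' \text{ and } z\perp x', \text{ then } z\perp x+x'\iff z\perp x.
\end{equation}

An \emph{embedding} of $\Gamma$ is an injection of $\cP$ onto a spanning set of some $\PG(V)$ which maps lines onto lines. It is \emph{absolutely universal} if every embedding is obtained from it by applying a semilinear map. Every embedding induces a linear structure.

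\subsection{Vector-valued pseudoquadratic forms}\label{forms}

An \emph{admissible module} over $\KK$ is a $\KK$-space $B$ with an additive map $\tau:B\to B$ such that $\tau^2=1$ and the maps $b\mapsto b*\lambda:=\tau(\tau(b)\lambda)$ are $\KK$-linear for all $\lambda\in\KK$. Put $\overline B=B/(1-\tau)B$. The maps $b\mapsto(b\lambda)*\lambda$ commute with $\tau$, so they act on $\overline B$. Also, $1+\tau$ induces a map $\overline B\to B$.

A \emph{$B$-valued pseudoquadratic form} on a $\KK$-space $V$ is a map $Q:V\to\overline B$, given together with a biadditive map $\beta:V\times V\to B$, such that
\begin{gather*}
\beta(x,y\lambda)=\beta(x,y)\lambda,\qquad \beta(y,x)=\tau\beta(x,y),\qquad \beta(x,x)=(1+\tau)Q(x),\\
Q(x\lambda)=(Q(x)\lambda)*\lambda,\qquad Q(x+y)=Q(x)+Q(y)+\overline{\beta(x,y)}.
\end{gather*}
If $B=\KK$ then $\tau(t)=t^\sigma\epsilon$ for an admissible pair $(\sigma,\epsilon)$. We then recover the pseudoquadratic forms of \cite[Chapter 8]{Tits}, and the alternating forms in characteristic different from $2$ (for which $\overline B=0$). Forms with values in a bimodule with involution are familiar in hermitian $K$-theory; see for instance \cite{Cap}.

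The points of $\Gamma(Q)$ are the points $[x]$ of $\PG(V)$ with $Q(x)=0$. Its lines are the lines joining two such points $[x],[y]$ with $\beta(x,y)=0$. Since $\beta(x,\cdot)$ is linear, $\Gamma(Q)$ is a gamma space of corank at most $\dim B$. For a subspace $\cS$ of $\Gamma(Q)$, we denote by $\tS$ the set consisting of $0$ and the vectors representing points of $\cS$. It is closed under scalar multiplication and under sums of orthogonal vectors.

\begin{prop}\label{examples}
Let $B$ be an admissible module of finite dimension $c\geq1$. For every $m$ there is a $B$-valued pseudoquadratic form $Q$ such that $\Gamma(Q)$ is non-degenerate, of corank $c$ and non-degenerate rank greater than $m$.
\end{prop}

\begin{proof}
Put $n=(mc+1)^2$ and $V=\KK^n\oplus B^n$. For $x=(\lambda_i,b_i)_i$ and $x'=(\lambda_i',b'_i)_i$ let
\[
g(x,x')=\sum_i b_i'*\lambda_i,\qquad \beta(x,x')=g(x,x')+\tau g(x',x),\qquad Q(x)=\overline{g(x,x)}.
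\]
This is a pseudoquadratic form. The subspaces $\KK^n$ and $B^n$ are totally singular and $\Gamma(Q)$ is non-degenerate.

If $|F|\leq m$, then $F^\perp$ is cut out by a subspace $U$ of codimension at most $mc$. We can choose non-zero vectors $x_0,\dots,x_{mc}\in\KK^n\cap U$ with disjoint supports. The map $y\mapsto(\beta(x_j,y))_j$ from $B^n$ to $B^{mc+1}$ is surjective. The image of $B^n\cap U$ has codimension at most $mc$, so it projects onto at least one factor. Thus $\beta(x_j,B^n\cap U)=B$ for some $j$, and $F^\perp$ has corank $c$.
\end{proof}

\begin{prop}\label{finiteforms}
If $\KK=\FF_q$ and $\dim B=c<\infty$, then $\Gamma(Q)$ consists of the points and lines on which a family of at most $c$ sesquilinear and quadratic forms vanishes identically. The sesquilinear forms need not be reflexive.
\end{prop}

\begin{proof}
The operators $b\mapsto b*\lambda$ commute and satisfy $X^q=X$. Hence $B=\bigoplus_\sigma B_\sigma$, where $\sigma$ ranges over $\mathrm{Aut}(\FF_q)$ and $b*\lambda=b\lambda^\sigma$ on $B_\sigma$. The involution $\tau$ maps $B_\sigma$ semilinearly onto $B_{\sigma^{-1}}$. If $\sigma$ has order $2$, then $B_\sigma$ has a basis fixed by $\tau$. If $\sigma=1$, then $\tau$ is a linear involution of $B_\sigma$.

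It follows that $B$ is a direct sum of admissible modules, each either of dimension $1$ or with a basis $\{b,\tau b\}$, $b\in B_\sigma$. The geometry $\Gamma(Q)$ is the intersection of the geometries of the corresponding components of $Q$. A summand of dimension $1$ gives a quadratic, hermitian or alternating form. For a summand of the second kind, $1+\tau$ is injective on $\overline B$ and $\beta(x,y)=bf(x,y)+\tau(bf(y,x))$ for a $\sigma$-sesquilinear form $f$. Its points and lines are those on which $f$ vanishes identically.
\end{proof}

Let $\cS$ be a subspace of $\Gamma(Q)$ of finite corank $d\geq1$. We call $(x,M)$ an \emph{extremal pair} of $\cS$ if $x\in\tS$, $M\subseteq\cS$ is singular of rank $d$, and no point of $M$ is orthogonal to $x$. Then $\beta(x,\tM)$ is a $d$-dimensional subspace of $B$.

\begin{lemma}\label{dimension}
If $\rnd(\cS)\geq d+4$, then $\{\beta(u,u')\mid u,u'\in\tS\}=\beta(x,\tM)$ for every extremal pair $(x,M)$.
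\end{lemma}

\begin{proof}
Suppose first that $u,u'\in\tS$ are orthogonal to $x$ and to $M$. If $\beta(u,u')\notin\beta(x,\tM)$, then $\beta(x+u,\cdot)$ is injective on the $(d+1)$-dimensional space $\tM\oplus u'\KK$, which contradicts the definition of $d$. So $\beta(u,u')\in\beta(x,\tM)$.

For arbitrary $u,u'\in\tS$, there is an extremal pair $(x',M')$ orthogonal to $u,u',x$ and a basis of $M$, since these give at most $d+3$ points. By the first paragraph, $\beta(x',\widetilde{M'})$ contains both $\beta(x,\tM)$ and $\beta(u,u')$. The two subspaces have the same dimension, so they coincide.
\end{proof}

\section{Subspaces of classical gamma spaces}\label{sec3}

The proof below rests on one observation. Two non-orthogonal vectors $x,y\in\tS$ need not have their sum in $\tS$. But if $t,t'\in\tS$ are orthogonal to both and $\beta(t,t')=-\beta(x,y)$, then $x+t\perp y+t'$, and so $x+y+t+t'\in\tS$.

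\begin{prop}\label{section}
Let $\cS$ be a subspace of $\Gamma(Q)$, and let $B_0$ be a $\tau$-invariant subgroup of $B$ containing all values of $\beta$ on $\tS\times\tS$. Suppose that:
\begin{itemize}
\item[\rm(a)] for every $b\in B_0$ and any five vectors of $\tS$, there are $t,t'\in\tS$ orthogonal to all five, with $\beta(t,t')=b$;
\item[\rm(b)] $B_0\cap(1-\tau)B=(1-\tau)B_0$.
\end{itemize}
Then $\cS$ arises from $\PG(V)$.
\end{prop}

\begin{proof}
All auxiliary vectors are chosen in $\tS$ by means of (a).

A sum $x_1+x_2+x_3+x_4$ of four vectors of $\tS$ is also a sum of three. Indeed, take $t,t'$ orthogonal to all $x_i$, with $\beta(t,t')=-\beta(x_1,x_2)$. The sum equals
\[
(x_1+x_2+t+t')+(x_3-t)+(x_4-t').
\]
Hence every vector $u$ in the span of $\tS$ can be written as $u=x_1+x_2+x_3$ with $x_i\in\tS$. Assuming $Q(u)=0$, we must show that $u\in\tS$.

Choose $t,t'$ orthogonal to $x_1,x_2,x_3$ with $\beta(t,t')=-\beta(x_1,x_2)$, so that $y:=x_1+x_2+t+t'\in\tS$. Next choose $s,s'$ orthogonal to $x_1,x_2,x_3,t,t'$ with $\beta(s,s')=-\beta(y,x_3)$. Then $z:=y+x_3+s+s'\in\tS$. We have $z=u+w+w'$, where $w=t+s$ and $w'=t'+s'$ lie in $\tS$ and are orthogonal to $u$. Therefore
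\[
0=Q(z)=Q(u)+Q(w+w')=\overline{\beta(w,w')}.
\]
By (b), $\beta(w,w')=\tau a-a$ for some $a\in B_0$.

Choose $e,e'$ orthogonal to $w,w'$ with $\beta(e,e')=a$. Choose $f,f'$ orthogonal to $w,w',e,e'$ with $\beta(f,f')=-a$. Then $g:=e+e'+f+f'\in\tS$. Grouping the same four vectors differently, we find
\[
\beta(w+e+f',\,w'+e'+f)=(\tau a-a)+a-\tau a=0.
\]
Thus $w+w'+g\in\tS$. This vector is orthogonal to $g$, so $w+w'\in\tS$. Finally $z$ is orthogonal to $w+w'$, so $u=z-(w+w')\in\tS$.
\end{proof}

\paragraph{Proof of Theorem~\ref{main3}.} In both cases $\rnd(\cS)\geq6$, so any five vectors of $\tS$ are orthogonal to an extremal pair $(x,M)$ of $\cS$. In case (1) we have $\beta(x,\tM)=B$, and Proposition~\ref{section} applies with $B_0=B$.

In case (2), Lemma~\ref{dimension} shows that the set $B_0$ of all values of $\beta$ on $\tS\times\tS$ equals $\beta(x,\tM)$. So $B_0$ is a $\tau$-invariant subspace and (a) holds. If $b\in B_0\cap(1-\tau)B$, then $\tau b=-b$ and $b=(1-\tau)(b/2)$. This gives (b). \hfill$\Box$

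\section{Proof of Theorem~\ref{main1}}\label{sec4}

\subsection{The transversal property}

We say that a gamma space has the \emph{transversal property} if the following two conditions hold for every set $F$ of at most $19$ points.
\begin{itemize}
\item[(T1)] The subspace $F^\perp$ is not singular.
\item[(T2)] For any two non-collinear points $u,u'\in F$ there are points $w,w'\in F^\perp$, $z\in\langle u,w\rangle\setminus\{w\}$ and $z'\in\langle u',w'\rangle\setminus\{w'\}$ such that $z\perp z'$.
\end{itemize}

\begin{lemma}\label{corankT}
A gamma space of finite corank $c\geq1$ and non-degenerate rank at least $20$ has the transversal property.
\end{lemma}

\begin{proof}
The subspace $F^\perp$ has corank $c$, which gives (T1). It contains a point $w$ and a singular subspace $M$ of rank $c$ with $w^\perp\cap M=\emptyset$. Neither $u$ nor $u'$ lies in $F^\perp$. Let $z$ be a third point of the line $\langle u,w\rangle$.

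The singular subspace $\langle u',M\rangle$ has rank $c+1$, so it contains a point $z'\perp z$. If $z'\in M$, then $z'\perp u$ and hence $z'\perp w$, which is impossible. If $z'=u'$, then $u'\perp w$ forces $u'\perp u$, which is also impossible. So the line $\langle u',z'\rangle$ meets $M$ in a point $w'\neq z'$.
\end{proof}

We shall prove the following more general statement, in which the corank may be infinite.

\begin{theorem}\label{general}
Let $\Gamma$ be a non-degenerate gamma space with the transversal property. Then $\Gamma\cong\Gamma(Q)$ for a $B$-valued pseudoquadratic form $Q$ on a vector space $V$. The embedding in $\PG(V)$ is absolutely universal, and every element of $B$ is a value $\beta(x,y)$ with $Q(x)=Q(y)=0$.
\end{theorem}

Theorem~\ref{main1} follows from Theorem~\ref{general} together with Lemmas~\ref{corankT} and~\ref{dimension}. From now on $\Gamma$ has the transversal property. Non-degeneracy is needed only in Subsection~\ref{end}.

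\subsection{Construction of the vectors}

\begin{lemma}\label{planes}
If $|F|\leq17$, then $F^\perp$ contains a plane. Every plane of $\Gamma$ is Desarguesian.
\end{lemma}

\begin{proof}
For $i=1,2,3$, use (T1) to choose a point $w_i$ of $(F\cup\{w_1,\dots,w_{i-1}\})^\perp$ outside the radical of that subspace. The radical contains $\langle w_1,\dots,w_{i-1}\rangle$, so the three points span a plane. By the same argument every plane lies in a singular subspace of rank $4$.
\end{proof}

The next proposition constructs a presheaf in the sense of Ronan \cite{Ron}. Simple connectivity was used by Kasikova and Shult \cite{KS} to compare given embeddings; here it also provides existence.

\begin{prop}\label{vectors}
The geometry $\Gamma$ has a linear structure, which is unique up to semilinear isomorphism.
\end{prop}

\begin{proof}
Fix a plane $\pi_0$ and a coordinatization $V_{\pi_0}$, over a division ring $\KK$. For every singular subspace $N\subseteq\pi_0^\perp$ of finite rank, extend $V_{\pi_0}$ to $\langle N,\pi_0\rangle$ and let $V_N$ be the part lying over $N$. By (FT), an inclusion $N\subseteq N'$ gives a canonical linear injection $V_N\to V_{N'}$, and these injections are compatible with composition.

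Now let $X$ be any point, line or plane of $\Gamma$. Let $\Sigma_X$ be the simplicial complex whose vertices are the planes contained in $X^\perp\cap\pi_0^\perp$, and whose simplices are the non-empty finite sets of vertices spanning a singular subspace. It is non-empty by Lemma~\ref{planes}. Given a simplex $s$ with span $N$, extend $V_N$ to $\langle X,N\rangle$ and let $V_X(s)$ be the part lying over $X$.

Suppose that $X\subseteq X'$, that $s'$ is a simplex of $\Sigma_{X'}$ and that $s$ is a face of $s'$. Then (FT) gives a canonical linear injection
\begin{equation}\label{canon}
V_X(s)\to V_{X'}(s')
\end{equation}
inducing the inclusion of $X$ in $X'$. By the uniqueness in (FT), these maps are compatible with composition. For $X=X'$ they are isomorphisms, so the spaces $V_X(s)$ form a local system on $\Sigma_X$.

Let $X$ be a point or a line. Then $X$, $\pi_0$ and any four vertices of $\Sigma_X$ are generated by at most $2+3+12=17$ points. By Lemma~\ref{planes}, some vertex is equal or adjacent to each of the four. Since $\Sigma_X$ is a flag complex, it is connected and simply connected (a standard argument, compare \cite{Kah}): every path of three edges is homotopic to one of at most two, and every closed path of at most four edges lies in a cone. Hence the spaces $V_X(s)$ are canonically identified with a single space $V_X$.

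If a point $x$ lies on a line $\ell$, then (\ref{canon}) gives an injection $V_x\to V_\ell$. It does not depend on the simplex of $\Sigma_\ell$ used, because $\Sigma_\ell$ is connected. We add orthogonal vectors inside $V_x$ or $V_\ell$. If $X$ is a plane and $s$ is a vertex of $\Sigma_X$, the maps (\ref{canon}) identify all $V_x$ and $V_\ell$ with $x,\ell\subseteq X$ with subspaces of $V_X(s)$, in a compatible way. Each axiom of a vector space involves at most three vectors. So the axioms hold in $\tM$ for every singular subspace $M$, and we have a linear structure.

Up to semilinear isomorphism, the construction does not depend on the choice of $V_{\pi_0}$ or of the extensions. If a linear structure is given in advance, we can take $V_{\pi_0}$ and all the extensions from it. The maps (\ref{canon}) are then inclusions, and the construction returns the given structure. This proves uniqueness.
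\end{proof}

\subsection{Construction of the module of values}\label{values}

Fix a linear structure $\tP$. We obtain $B$ from pairs of vectors, much as the Witt group is obtained from quadratic spaces.

A \emph{pair} is an element $p=(x,y)$ of $\tP\times\tP$. It is \emph{null} if $x\perp y$. Two pairs $p=(x,y)$ and $p'=(x',y')$ are \emph{orthogonal}, written $p\perp p'$, if each of $x,y$ is orthogonal to each of $x',y'$. In that case we put $p+p'=(x+x',y+y')$. On mutually orthogonal pairs this addition is commutative and associative. An \emph{inverse} of $p$ is a pair $a\perp p$ such that $p+a$ is null.

\begin{lemma}\label{cancel}
\begin{itemize}
\item[\rm(1)] If $p\perp p'$ and $p'$ is null, then $p+p'$ is null if and only if $p$ is null.
\item[\rm(2)] Every pair has an inverse orthogonal to any eight given pairs.
\end{itemize}
\end{lemma}

\begin{proof}
In (1) we have $x'\perp y+y'$. By (\ref{gamma}), the conditions $x+x'\perp y+y'$, $x\perp y+y'$ and $x\perp y$ are equivalent. In (2), a null pair has the inverse $(0,0)$. For any other pair, apply (T2) to the at most $18$ points involved.
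\end{proof}

We write $p\equiv p'$ if $p$ and $p'$ have a common inverse.

\begin{lemma}\label{inverse}
If $p\equiv p'$, then every inverse of $p$ orthogonal to $p'$ is an inverse of $p'$.
\end{lemma}

\begin{proof}
Let $a$ be a common inverse, and let $b$ be an inverse of $p$ orthogonal to $p'$. Suppose first that $a\perp b$. Choose an inverse $d$ of $a$ orthogonal to $p,p',b$. Then
\[
(p+b)+(a+d)=(p+a)+(b+d),\qquad (p'+a)+(b+d)=(p'+b)+(a+d).
\]
By Lemma~\ref{cancel}(1), the first equality shows that $b+d$ is null, and then the second shows that $p'+b$ is null.

In general, choose an inverse $e$ of $p$ orthogonal to $p',a,b$. Apply the above first to $a,e$ and then to $e,b$.
\end{proof}

The relation $\equiv$ is reflexive and symmetric. If $p'\equiv p\equiv p''$, then an inverse of $p$ orthogonal to $p'$ and $p''$ is an inverse of both. So $\equiv$ is an equivalence relation. Let $B$ be the set of its classes and let $\beta(x,y)$ be the class of $(x,y)$.

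A pair is null exactly when $(0,0)$ is an inverse of it. By Lemma~\ref{inverse}, the null pairs therefore form one class, which we denote by $0$. Thus
\begin{equation}\label{zero}
\beta(x,y)=0\iff x\perp y.
\end{equation}
An inverse of an inverse of $p$ is equivalent to $p$. Hence:
\begin{itemize}
\item[(R)] every class has a representative orthogonal to any eight given pairs.
\end{itemize}

\begin{prop}\label{module}
The set $B$ is an admissible module in which $\beta(x,y\lambda)=\beta(x,y)\lambda$ and $\beta(y,x)=\tau\beta(x,y)$. Moreover,
\begin{equation}\label{additive}
\beta(x+x',y)=\beta(x,y)+\beta(x',y)\qquad\text{whenever } x\perp x'.
\end{equation}
\end{prop}

\begin{proof}
We add two classes by adding orthogonal representatives. To see that this is well defined, let $p\equiv p'$ and $r\equiv r'$, with $p\perp r$ and $p'\perp r'$. Choose an inverse $a$ of $p$ orthogonal to $p',r,r'$, and then an inverse $b$ of $r$ orthogonal to $p,p',r',a$. By Lemmas~\ref{cancel} and~\ref{inverse}, $a+b$ is a common inverse of $p+r$ and $p'+r'$. By (R), any three classes have mutually orthogonal representatives. So $B$ is an abelian group, in which inverses of pairs represent negatives.

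For (\ref{additive}), choose an inverse $(w,w')$ of $(x,y)$ orthogonal to $(x',y)$. Then choose an inverse $(t,t')$ of $(x',y)$ orthogonal to $(x,y)$ and $(w,w')$. The vector $y+w'+t'$ is orthogonal to $x+w$ and to $x'+t$, hence to their sum. So $(w,w')+(t,t')$ is an inverse of $(x+x',y)$, and (\ref{additive}) follows.

The maps sending $(x,y)$ to $(x,y\lambda)$, to $(x\lambda,y)$ and to $(y,x)$ preserve orthogonality, sums and null pairs. They induce endomorphisms $b\mapsto b\lambda$, $b\mapsto b*\lambda$ and $\tau$ of $B$. Applying $\tau$ to (\ref{additive}) gives additivity in the second variable, whence $b(\lambda+\mu)=b\lambda+b\mu$. The remaining axioms of an admissible module already hold for pairs.
\end{proof}

\subsection{End of the proof of Theorem~\ref{general}}\label{end}

Let $V$ be the abelian group with generators $\hat x$ for $x\in\tP$, and relations $\hat x+\hat y=\widehat{x+y}$ for $x\perp y$. Scalar multiplication preserves these relations and makes $V$ a $\KK$-space. By Proposition~\ref{module}, $\beta$ extends to a biadditive map $V\times V\to B$, which is linear in the second variable and satisfies $\beta(v',v)=\tau\beta(v,v')$.

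The map $x\mapsto\hat x$ is injective. Indeed, if $\hat x=\hat y$, then $\beta(x,y)=\beta(y,y)=0$, so $x\perp y$ by (\ref{zero}). The vector $x-y\in\tP$ satisfies $\beta(x-y,z)=0$ for all $z\in\tP$. As $\Gamma$ is non-degenerate, $x-y=0$.

We can thus regard $\tP$ as a spanning subset of $V$, and $\Gamma$ is embedded in $\PG(V)$. Any other embedding, in $\PG(V')$ say, induces a linear structure isomorphic to $\tP$ by Proposition~\ref{vectors}. By the definition of $V$, this isomorphism extends to a semilinear map $V\to V'$. So our embedding is absolutely universal.

To define $Q$, give $V\times\overline B$ the operation
\[
(v,a)+(v',a')=(v+v',\ a+a'+\overline{\beta(v,v')}).
\]
This is a group, and it is abelian because $\beta$ is symmetric modulo $(1-\tau)B$. The elements $(x,0)$ with $x\in\tP$ satisfy the defining relations of $V$. Hence there is a homomorphism $v\mapsto(v,Q(v))$ such that $Q$ vanishes on $\tP$. Explicitly,
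\[
Q(x_1+\dots+x_n)=\sum_{i<j}\overline{\beta(x_i,x_j)}\qquad(x_i\in\tP).
\]
This formula shows that $Q$, with $\beta$, is a $B$-valued pseudoquadratic form.

By (\ref{zero}), two points of $\Gamma$ are collinear in $\Gamma$ if and only if they are collinear in $\Gamma(Q)$. So $\Gamma$ is a subspace of $\Gamma(Q)$. By (R), Proposition~\ref{section} applies with $B_0=B$. Since $\Gamma$ spans $\PG(V)$, we conclude that $\Gamma=\Gamma(Q)$. \hfill$\Box$

\subsection{Proof of Corollary~\ref{main4}}

The points of $\PG(W)$ and the lines of $\cS$ form a gamma space with $x^\perp=\cS(x)$, so of corank at most $c$. Arguing as for Corollary~\ref{main2}, we find a set $F$ of at most $19c$ points such that $F^\perp=\PG(W_0)$ is singular or has non-degenerate rank at least $20$. The codimension of $W_0$ is at most $19c^2$. If $F^\perp$ is singular we are done.

Otherwise apply Subsection~\ref{values} to $F^\perp$, with the linear structure given by $W_0$. All perps are now projective subspaces, so the proof of (\ref{additive}) works for arbitrary $x,x'\in W_0$. Hence $\beta$ is biadditive on $W_0$.

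We have $\beta(x\lambda,x)=0$ for all $x$ and $\lambda$. Polarizing gives $\beta(x\lambda,y)=-\beta(y\lambda,x)$, and the case $\lambda=1$ then yields $\beta(x\lambda,y)=\beta(x,y\lambda)$. Consequently
\[
\beta(x,y)\lambda\mu=\beta(x\lambda,y\mu)=\beta(x,y)\mu\lambda.
\]
As $B\neq0$, the division ring $\KK$ is commutative and $\beta$ is an alternating bilinear map. The claim follows from (\ref{zero}). \hfill$\Box$

\section{Finite gamma spaces}\label{sec5}

\subsection{Proof of Theorem~\ref{main5}}

Let $\Gamma$ be as in Theorem~\ref{main5} and put $d(X)=|X|/v$. We call a number \emph{large} if it is at least $\delta^a$ for an absolute constant $a$. We call it \emph{small} if its absolute value is at most $\delta^{C-a}$ for an absolute constant $a$. A set $X$ is large or small if $d(X)$ is. Only finitely many constants $a$ occur below, and $C$ is chosen sufficiently large in terms of them. Numerical factors can be absorbed in $a$, since $\delta\leq2/3$. By (\ref{mixing}),
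\begin{equation}\label{edges}
e(X,Y)\geq\delta|X||Y|/2\qquad\text{for any two large sets }X,Y.
\end{equation}

Applying (\ref{mixing}) to $\{x\}$ and $x^\perp$ gives $1/v\leq6\delta^{C-1}$. So $1/v$ is small.

Also, $1/q$ is large. To see this, take by averaging a point $x$ with $d(x^\perp)\leq\delta+\delta^C$. Then $x^\perp$ and its complement $U$ are large. A line meeting both sets has exactly $q$ points in $U$. Therefore $(q-1)\,e(x^\perp,U)\leq e(U,U)\leq v^2$, and the claim follows from (\ref{edges}).

\begin{lemma}\label{intersect}
The intersection of two large subspaces $\cS$ and $\cT$ is large.
\end{lemma}

\begin{proof}
We may assume that $\cS'=\cS\setminus\cT$ and $\cT'=\cT\setminus\cS$ contain at least half of $\cS$ and $\cT$ respectively. For $z\notin\cS\cup\cT$, let $X_z$ be the set of points $s\in\cS'\cap z^\perp$ such that the line $\langle z,s\rangle$ meets $\cT'$. A line joining $\cS'$ to $\cT'$ has just one point in each of $\cS$ and $\cT$, and it has a third point. Hence $\sum_z|X_z|\geq e(\cS',\cT')$.

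By (\ref{edges}), $X_z$ is large for a large set of points $z$. Let $N$ be the number of triples $(z,s,s')$ where $s,s'$ are distinct collinear points of $X_z$. By (\ref{edges}) again, $N/v^3$ is large.

Given such a triple, let $t,t'$ be the points of $\cT'$ on $\langle z,s\rangle$ and $\langle z,s'\rangle$. In the plane $\langle z,s,s'\rangle$, the lines $\langle s,s'\rangle$ and $\langle t,t'\rangle$ meet in a point $r\in\cS\cap\cT$. We have $r\neq s$ and $s'\in\langle r,s\rangle$. So $N\leq qv^2|\cS\cap\cT|$, and $\cS\cap\cT$ is large.
\end{proof}

\begin{lemma}\label{finiteT}
The geometry $\Gamma$ has the transversal property. In {\rm(T2)}, the point $w$ can be chosen outside any given small set.
\end{lemma}

\begin{proof}
If $|F|\leq19$, then $F^\perp$ is large by Lemma~\ref{intersect}. By (\ref{mixing}) it is not singular. Let $u,u'\in F$ be non-collinear. Let $Z$ be the set of points other than $u$ and $w$ on the lines $\langle u,w\rangle$, where $w$ ranges over $F^\perp$ with the given small set removed. Define $Z'$ from $u'$ in the same way. Since $u,u'\notin F^\perp$, different points $w$ give different lines. So $Z$ and $Z'$ are large, and (\ref{edges}) provides $z\in Z$ and $z'\in Z'$ with $z\perp z'$.
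\end{proof}

By Theorem~\ref{general} we may now assume that $\Gamma=\Gamma(Q)$ in $\PG(V)$. Here $\KK=\FF_q$, and $V$ and $B$ are finite. It remains to bound $|B|$.

\begin{lemma}\label{equi}
If $E$ is an $n$-dimensional space of linear forms on $V$, then the density of the set of points of $\Gamma$ killed by $E$ differs from $q^{-n}$ by a small number, uniformly in $E$.
\end{lemma}

\begin{proof}
Let $\varphi\neq0$ be a linear form and let $U$ be the set of points not killed by $\varphi$. It is non-empty, as $\Gamma$ spans $\PG(V)$. Every line meeting $U$ has exactly $q$ points in $U$. Hence $|U|\geq|u^\perp|/2$ for $u\in U$, so $U$ is large. Moreover,
\[
e(U,U)-|U|=(1-1/q)\bigl(e(U,\cP)-|U|\bigr).
\]
Applying (\ref{mixing}) to both sides shows that $d(U)-(1-1/q)$ is small.

Now let $\rho$ be the density of the set killed by $E$. The average over $\varphi\in E$ of the density of the set killed by $\varphi$ equals $\rho+(1-\rho)/q$. By the above, it also equals $q^{-n}+(1-q^{-n})/q$ up to a small error. So $\rho-q^{-n}$ is small.
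\end{proof}

For $0\neq x\in\tP$, put $B_x=\beta(x,V)$ and $E_x=\{\varphi\circ\beta(x,\cdot)\mid\varphi\in B^*\}$. Then $\dim E_x=\dim B_x$, and the set of points killed by $E_x$ is $[x]^\perp$. Lemma~\ref{equi} gives $|B_x|\leq4/\delta$. Choose $x$ with $|B_x|$ maximal. We claim that $B_x=B$.

For each $1$-dimensional subspace $L$ of $B_x$, the set $Y_L=\{[y]\in\cP\mid0\neq\beta(x,y)\in L\}$ is large by Lemma~\ref{equi}. By (\ref{mixing}), the points collinear with no point of $Y_L$ form a small set. The union of these at most $4/\delta$ sets is still small.

Suppose that some $b=\beta(u,u')$, with $u,u'\in\tP$, lies outside $B_x$. Apply Lemma~\ref{finiteT} to $F=\{[x],[u],[u']\}$. We obtain vectors $w,w'\in\tP$ orthogonal to $x$ such that $\beta(w,w')=-b$ and $[w]^\perp$ meets every $Y_L$. Then $x+w\in\tP$, and $B_{x+w}$ contains $b$ and every $L$. This contradicts the choice of $x$.

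Hence $|B|\leq4/\delta$. The last statement of Theorem~\ref{main5} follows from Proposition~\ref{finiteforms}. \hfill$\Box$

\subsection{Proof of Corollary~\ref{main6}}

We use the standard facts on strongly regular graphs in \cite[Chapter 1]{BVM}. Let $q+1$ be the line size. Let $n_1$ and $n_2$ be the numbers of common neighbours of two adjacent and of two non-adjacent vertices, and let $\theta_1\geq0>\theta_2$ be the non-principal eigenvalues. Then
\begin{equation}\label{srg}
vn_2=(k-\theta_1)(k-\theta_2),\qquad n_1-n_2=\theta_1+\theta_2.
\end{equation}
Take $\eta\leq1/(5C)$. Since $v^{1-\eta}\leq k<v-1$, decreasing $\eta$ allows us to assume that $v$ exceeds any given absolute constant.

If $x\not\perp y$, each of the $k/q$ lines on $y$ has at most one point in $x^\perp$. So $n_2\leq k/2$, and the graph is primitive. By the absolute bound, the multiplicity $f_i$ of $\theta_i$ satisfies $v\leq f_i(f_i+3)/2$. As $f_i\theta_i^2\leq vk$, we get $|\theta_i|\leq2v^{3/4}$.

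Put $\delta=(k+1)/v$. By (\ref{srg}), $k-\theta_1\leq v/2$, so $\delta\leq2/3$. By the expander mixing lemma, the left side of (\ref{mixing}) is at most $3v^{7/4}\leq\delta^Cv^2$. So the previous subsection applies and $\Gamma=\Gamma(Q)$. We must show that $c:=\dim B$ equals $1$.

Every perp has density $\delta$. By Lemma~\ref{equi}, all $B_x$ have the same dimension. Hence $B_x=B$ for all $0\neq x\in\tP$, and $\delta-q^{-c}$ is small. By (\ref{srg}), the common perp of two distinct points $[x],[y]$ has density $\delta^2+O(v^{-1/4})$. Lemma~\ref{equi} now gives $\dim(E_x+E_y)=2c$, that is,
\begin{equation}\label{disjoint}
E_x\cap E_y=0\qquad\text{whenever }[x]\neq[y].
\end{equation}

Suppose that $c\geq2$. As in the proof of Proposition~\ref{finiteforms}, there are linearly independent $\varphi_1,\varphi_2\in B^*$ such that $\varphi_2(b*\lambda)=\varphi_2(b)\lambda^\sigma$ for some automorphism $\sigma$. Write $q=p^h$ with $p$ prime. The pairs $(x,y)\in V\times V$ with
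\[
\varphi_1\circ\beta(x,\cdot)=\varphi_2\circ\beta(y,\cdot)
\]
form an $\FF_p$-space of size at least $|V|\geq v>(4/\delta)^4\geq p^{4ch}$. On this space, the conditions $Q(x)=Q(y)=0$ amount to at most $2ch$ equations of degree at most $2$ over $\FF_p$. By the Chevalley--Warning theorem they have a non-zero solution $(x,y)$, and then $x,y\in\tP$.

Since $B_z=B$ for every non-zero $z\in\tP$, both $x$ and $y$ are non-zero. If $y=x\lambda$, then $\varphi_1=\lambda^\sigma\varphi_2$, which is false. So $[x]\neq[y]$ and $E_x\cap E_y\neq0$, contradicting (\ref{disjoint}). Therefore $c=1$ and $\Gamma$ is a classical polar space. \hfill$\Box$

\end{document}
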